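# Crossover from Strong to Weak Disorder for Optimal Paths in Scale-Free Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the optimal path length $\ell_{\rm opt}$ depends on the size $N$ and the disorder strength $a$ in Poissonian random networks with link costs $\exp(ar)$, where $r$ is uniform on $[0,1]$. The results cover Erdős-Rényi (ER) networks and scale-free (SF) networks with any degree exponent $\lambda>3$. We prove that $\ell_{\rm opt}$ is of order $a\ln(1+\ell_\infty/a)$, uniformly for large $a$ and $N$, where $\ell_\infty$ is the min-max path length. One formula gives the crossover size $N^*(a)$ in terms of the expected degrees. For $N\ll N^*(a)$ the optimal and min-max paths coincide with high probability. For $N\gg N^*(a)$ and $a\gg1$ the length is asymptotically Gaussian, and its mean is asymptotic to $ap_c\ln[N/N^*(a)]$, where $p_c$ is the percolation threshold. This proves the predicted law $N^*(a)\asymp a^{(\lambda-1)/(\lambda-3)}$ for $3<\lambda<4$. For $\lambda=4$ the predicted law $a^3$ must be replaced by $a^3(\ln a)^2$.

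## I. INTRODUCTION

Traffic in a network tends to follow the cheapest route, which can have many more links than the shortest one. A standard model gives each link an independent mark $r$, uniform on $[0,1]$, and the cost
$$\tau=\exp(ar).\tag{1}$$
The optimal path between two nodes minimizes the total cost. As $a\to\infty$ it becomes the min-max path, which is the path on the minimal spanning tree (MST). Braunstein et al. [1] predicted that its mean length $\ell_\infty$ grows as $N^\eta$, with $\eta=1/3$ for ER networks and for $\lambda>4$, and $\eta=(\lambda-3)/(\lambda-1)$ for $3<\lambda<4$. At fixed $a$ the growth is logarithmic.

Sreenivasan et al. [2] connected the two regimes through the Ansatz
$$W(a)\equiv\frac{\ell_{\rm opt}(a)}{\ell_\infty}=F\!\left(\frac{\ell_\infty}{ap_c}\right),\qquad F(u)\sim\begin{cases}\text{const}&u\ll1,\\ \ln(u)/u&u\gg1.\end{cases}\tag{2}$$
They concluded that $N^*(a)$ scales as $a^3$ for ER networks and for $\lambda\ge4$, and as $a^{(\lambda-1)/(\lambda-3)}$ for $3<\lambda<4$. That work and its extensions [3–5] rest on scaling arguments and simulations.

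Most rigorous results concern the two extremes. For a fixed cost distribution and degrees of finite variance, the length obeys a central limit theorem [6]. For $a=\infty$, the order $N^{1/3}$ is known for the complete graph [7] and for inhomogeneous graphs with finite third moment [8]. For $3<\lambda<4$, Bhamidi and Sen [9] obtained the scaling limit of the MST as a metric space.

The closest work is that of Eckhoff, Goodman, van der Hofstad and Nardi [10]. They treat the complete graph with costs such as the $s$th power of an exponential variable. For $1\ll s\ll N^{1/3}$ they prove a central limit theorem with centering $s\ln(N/s^3)$ and variance $s^2\ln(N/s^3)$. Their theorem does not cover heavy-tailed degrees or the crossover region itself.

Here we treat every $\lambda>3$, on both sides of the crossover and inside it. Section II defines the crossover size and states the theorem. Section III proves it, and Section IV discusses its meaning and limits.

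## II. SCALING APPROACH

We use the Poissonian ensemble of Norros and Reittu [11]. Node $i$ has a weight $w_i$, which is essentially its expected degree. Put $L=\sum_iw_i$ and $\nu\equiv1/p_c=\sum_iw_i^2/L$. The numbers of links between distinct nodes $i,j$ are independent Poisson variables with means $w_iw_j/L$.

We assume that the weights are bounded away from zero, that their empirical distribution converges together with its first two moments, and that $\lim\nu>1$. There is then a giant component [12]. Hence two independent uniform nodes $A,B$ are connected, written $A\leftrightarrow B$, with probability bounded away from zero. Let $H$ be the number of links on their optimal path, with $H=0$ if there is none. Then $\ell_{\rm opt}(a)=E[H\mid A\leftrightarrow B]$ and $\ell_\infty=\ell_{\rm opt}(\infty)$.

Throughout, $a$ and $N$ exceed suitable constants. The positive constants $c,C$ do not depend on $a$ or $N$, and $f\asymp g$ means $cg\le f\le Cg$.

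The degrees enter through the concave function
$$h(x)=\sum_i\pi_i\min(1,xw_i),\qquad \pi_i=\frac{w_i^2}{\nu L},\tag{3}$$
where $\sum_i\pi_i=1$. Our last assumption is that, for some $\kappa>0$,
$$h(\theta x)\le C\theta^\kappa h(x)\qquad(0<\theta,x\le1).\tag{4}$$
Put $s=ap_c$. Define $m=m(s)$ and the crossover size by
$$h(1/m)=1/s,\qquad N^*(a)=s\,m^2.\tag{5}$$
Define a length $\ell_N$, with $m_N=m(\ell_N)$, and the scaling variable $u$ by
$$\ell_Nm_N^2=L,\qquad u=\ell_N/s.\tag{6}$$
Concavity and Eq. (4) give $\ell_N\to\infty$, $\ell_N\le CN^{1/3}$, and
$$u^3\le L/N^*(a)\le Cu^{1+2/\kappa}\qquad(u\ge1).\tag{7}$$
Finally, put $\Gamma=\ln[N/N^*(a)]$ and define $\alpha$ and $\bar s$ by
$$\nu\int_0^1\exp(-\alpha e^{ar})\,dr=1,\qquad \bar s=\frac{s}{e^{-\alpha}-e^{-\alpha e^a}}.\tag{8}$$
Substituting $x=\alpha e^{ar}$ shows that $\ln(1/\alpha)=s+O(1)$. Thus $\alpha\to0$, $\alpha e^a\to\infty$ and $\bar s/s\to1$ as $a\to\infty$.

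**Theorem.** *Under these assumptions, and conditionally on $A\leftrightarrow B$, the following hold.*

*(i) Uniformly in $a$ and $N$,*
$$\ell_\infty\asymp\ell_N,\qquad W(a)\asymp\frac{\ln(1+u)}{u}.\tag{9}$$

*(ii) The optimal and min-max paths differ with probability at most $Cu$. If $u$ stays bounded as $N\to\infty$, both $H/\ell_N$ and $\ell_N/H$ are bounded in probability.*

*(iii) If $a\to\infty$ and $u\to\infty$, at any rates, then*
$$P\!\left(H\le\bar s\,\Gamma+zs\sqrt\Gamma\right)\to\Phi(z),\tag{10}$$
*where $\Phi$ is the standard normal distribution function, and*
$$\ell_{\rm opt}(a)=[1+o(1)]\,ap_c\ln\frac{N}{N^*(a)}.\tag{11}$$

For ER networks $w_i=\langle k\rangle>1$. For SF networks we take $w_i=w_0(N/i)^{1/(\lambda-1)}$ with $w_0>(\lambda-3)/(\lambda-2)$, which ensures $\lim\nu>1$. Comparing the sum in Eq. (3) with an integral gives, for $x\le1$,
$$h(x)\asymp x\,\chi(\min\{1/x,w_1\}),\tag{12}$$
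with $\chi$ as in the table. So Eq. (4) holds, and Eqs. (5), (6) and (9) give the last two columns.

| Network | $\chi(w)$ | Order of $N^*(a)$, for $u\ge1$ | Order of $\ell_\infty$ |
|---|---|---|---|
| ER, or $\lambda>4$ | $1$ | $a^3$ | $N^{1/3}$ |
| $\lambda=4$ | $\ln(1+w)$ | $a^3(\ln a)^2$ | $N^{1/3}(\ln N)^{-2/3}$ |
| $3<\lambda<4$ | $w^{4-\lambda}$ | $a^{(\lambda-1)/(\lambda-3)}$ | $N^{(\lambda-3)/(\lambda-1)}$ |

In each case $\Gamma=[1+o(1)]\eta^{-1}\ln u$ as $u\to\infty$, with $\eta=1/3$ at $\lambda=4$. Equation (11) therefore fixes the amplitude left open in Eq. (2):
$$\frac{\ell_{\rm opt}(a)}{a}=[1+o(1)]\,\frac{p_c}{\eta}\,\ln\frac{\ell_\infty}{a}.\tag{13}$$

## III. ANALYTIC RESULTS

Multiply all costs by $\alpha$, which changes no optimal path. Let $\rho$ be their distribution function and $\mu=\nu\,d\rho$. Then $\mu$ has density $1/(sx)$ on $[\alpha,\alpha e^a]$, with $\int e^{-x}\mu(dx)=1$ and $\mu[0,1]=1+O(1/s)$. We write $d$ for the cost distance.

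The links form a Poisson process, so the Mecke formula [13] applies. It states that the mean of a sum over $k$-tuples of distinct links is obtained by adding $k$ links to the network, averaging over the network, and integrating against the intensity of the added links.

### A. Growth around a node

Let $T_i=d(A,i)$, viewed as an arrival time. Define the *mass* and the *pressure*
$$M(t)=\sum_{T_i\le t}w_i,\qquad\Lambda(t)=\sum_{T_i\le t}w_i\,\rho(t-T_i).\tag{14}$$
Let $t(y)\le\infty$ be the time at which $\Lambda$ reaches $y$.

An unreached node $j$ is reached at rate $(w_j/L)\Lambda'(t)$. As in Sellke's construction for epidemics [14], we may therefore give the nodes independent exponential thresholds $\xi_j$ of rates $w_j/L$, so that $T_j=t(\xi_j)$ for $j\ne A$. Then $M(t)=\mathcal M(\Lambda(t))$, where
$$\mathcal M(y)=w_A+\sum_{j\ne A}w_j1\{\xi_j\le y\}.$$
Put $R(y)=\sup_{y'\le y}|\mathcal M(y')-\nu y'|$.

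**Lemma 1.** *For $y\ge1$ there is a random variable $X\ge0$ such that*
$$R(y)\le\nu y\,h(y/L)+X,\qquad EX^2\le CL\,h(y/L).\tag{15}$$
*For every $0<w\le L/y$,*
$$ER(y)\le C\left[1+y\,h(1/w)+\sqrt{yw\,h(1/w)}\right].\tag{16}$$

*Proof.* Let $S(y)=\sum_jw_j1\{\xi_j\le y\}$, summed over all nodes. Then $0\le\nu y-ES(y)\le\nu yh(y/L)$. Take $X=w_A+\sup_{y'\le y}|S(y')-ES(y')|$. Symmetrize with random signs and apply Doob's inequality in the order of the thresholds. This gives
$$E\sup_{y'\le y}|S(y')-ES(y')|^2\le16\sum_jw_j^2P(\xi_j\le y)\le16\nu Lh(y/L).$$
Since $Ew_A^2\le C$ and $Lh(y/L)\ge h(1)\ge c$, Eq. (15) follows.

For Eq. (16), apply the same inequality to the nodes with $w_j\le w$, for which the bound is $16\nu ywh(1/w)$. The other nodes contribute at most $2\nu yh(1/w)$ to the mean of the supremum. ∎

Call $b_i=t-T_i$ the *age* of a reached node. Define
$$\psi(b)=\int_{x>b}e^{b-x}\mu(dx),\qquad V(t)=\sum_{T_i\le t}w_i\psi(b_i),\qquad J(t)=\int_0^tV(v)\,dv.$$
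Here $V$ is the reproductive value familiar from branching processes [15]. Both $V$ and $J$ vanish at negative times.

**Lemma 2.** *If $|M-\nu\Lambda|\le R$ up to time $t$, then at time $t$*
$$V\ge cM/s-R,\qquad V+J+\sum_iw_i\,\mu(1,b_i]\le C(M/s+R).\tag{17}$$

*Proof.* Differentiation shows that $\psi(b)=1+\int_0^b\psi-\mu[0,b]$. Hence $V-J=M-\nu\Lambda$, and $|V-J|\le R$.

For $b\le1$ we have $\psi(b)\ge c/s$. Thus $\psi(b)+\int_0^b\psi\ge c/s$ for every $b$, so $V+J\ge cM/s$. This gives the lower bound.

Next, $\psi(b)\le s^{-1}\int_0^\infty e^{-x}(b+x)^{-1}dx$, so the integral of $\psi$ over any unit interval is at most $C/s$. Therefore $J(t)-J(t-1)\le CM/s$. Also
$$J(t-1)\le\int_{t-1}^tJ\le\int_{t-1}^tV+R\le CM/s+R.$$
This bounds $J$ and hence $V$. The remaining sum is bounded using $\mu(1,b]\le\int_0^b\psi+C/s$. ∎

Paths will be counted with the measure $U=\sum_{k\ge0}\mu^{*k}$.

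**Lemma 3.** *For all $t$,*
$$U[0,t]\le Cse^t.\tag{18}$$
*If $s,t\to\infty$, then for $-\infty<z\le\infty$,*
$$\sum_{k\le\bar st+zs\sqrt t}\mu^{*k}[0,t]=se^t[\Phi(z)+o(1)].\tag{19}$$

*Proof.* Let $\Sigma_k$ be a random walk whose step $\zeta$ has law $e^{-x}\mu(dx)$. The step has mean $1/\bar s$, variance $[1+o(1)]/s$ and third moment $O(1/s)$. We have $\mu^{*k}[0,t]=e^tf_k(t)$, where
$$f_k(t)=E[e^{\Sigma_k-t};\Sigma_k\le t]$$
is the density of $\Sigma_k$ plus an independent unit exponential. From any starting point, the mean number of visits to a unit interval is at most $1/P(\zeta>1)\le Cs$. This proves Eq. (18).

The characteristic function of $\zeta$ satisfies
$$|\varphi(\omega)|\le\begin{cases}e^{-c\omega^2/s}&|\omega|\le e^6,\\ |\omega|^{-1/(2s)}&e^6\le|\omega|\le1/\alpha,\\ 2/(s\alpha|\omega|)&|\omega|\ge1/\alpha.\end{cases}$$
For the first line, write $1-|\varphi|^2=E[1-\cos\omega(\zeta-\zeta')]$ with an independent copy $\zeta'$, and restrict to $\zeta\le e^{-8}$ and $e^{-7}\le\zeta'\le e^{-6}$. For the others, use $|\int_b^\infty e^{i\omega x}f(x)dx|\le2f(b)/|\omega|$ for a decreasing density $f$. The choice $b=1/|\omega|$ gives $|\varphi|\le1-(\ln|\omega|-3)/s$, and $b=\alpha$ gives the last line.

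Lyapunov's theorem applies to $\Sigma_k$ when $k/s\to\infty$. Fourier inversion of $\varphi^k/(1-i\omega)$, with the bounds above, then yields
$$\sqrt t\,f_k(t)=\Phi'\!\left(\frac{k-\bar st}{s\sqrt t}\right)+o(1)$$
uniformly between $k_\pm=\lfloor\bar st\pm z_0s\sqrt t\rfloor$, for fixed $z_0$. By the strong Markov property and the bound on visits, the sum of $f_k(t)$ over the other $k$ is at most
$$Cs\Big[P(\Sigma_{k_+}\le t)+\sum_{n\ge0}e^{-n}P(\Sigma_{k_-}>t-n-1)\Big].$$
Chebyshev's inequality bounds this by $Cs[z_0^{-2}+o(1)]$. Summing over $k$ and letting $z_0\to\infty$ proves Eq. (19). ∎

### B. Upper bounds on the length

Orient the optimal path from $A$ to $B$. Give each of its links $i\to j$ the two pressures
$$Y_A=\Lambda_A(d(A,j)),\qquad Y_B=\Lambda_B(d(B,i)),$$
where the subscript indicates the starting node. Both are at most $L$.

Suppose we add a link $i\to j$ of cost $x$, with arrival time $v=T_i+x$. It lies on the new optimal path exactly when $v+d(j,B)<d(A,B)$, apart from ties of measure zero. In that case it does not alter the growth from $A$ before time $v$, and the corresponding statement holds for $B$. Put
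$$q(v)=\frac1L\sum_jw_j1\{v+d(j,B)<d(A,B)\},$$
which is a nonincreasing function. Let $\mathcal C(v)$ be any condition determined by the growth from $A$ before $v$. By the Mecke formula, the mean number of path links satisfying it is
$$E\int1_{\mathcal C(v)}\,q(v)\,d\Lambda(v).\tag{20}$$
If we also require $Y_B\le y'$, we obtain an upper bound by replacing $q$ with $\min\{q,\mathcal M_B(y')/L\}$. In particular, for $y,y'\ge1$,
$$E\,\#\{\text{links with }Y_A\le y,\ Y_B\le y'\}\le Cyy'/L.\tag{21}$$

The key observation is that the path leaves a given ball around $A$ at most once. Fix $1\le y\le L$, and write $t=t(y)$, $t'=t(2y)$ and $h=h(y/L)$. At most one path link has $T_i\le t<T_j$. Apply the Mecke formula to this count, keep only arrival times up to $t'$, and use the monotonicity of $q$. We get
$$E[q(t')D;\,t'<\infty]\le1,\qquad D=\sum_{T_i\le t}w_i[\rho(t'-T_i)-\rho(t-T_i)].\tag{22}$$

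Let $n_y$ count the path links with $2y<Y_A\le4y$ and $Y_B\le4y$. Let $\mathcal G$ be an event on which $D\ge cyg$ whenever $t'<\infty$, for some number $g>0$. Put $\beta=y^2P(\mathcal G^c)/L$. After applying the Mecke formula, we use Eq. (22) on $\mathcal G$, and Eq. (15) with the Cauchy-Schwarz inequality on $\mathcal G^c$:
$$En_y\le\frac Cg+\frac{2y}LE[\mathcal M_B(4y);\mathcal G^c]\le\frac Cg+C\left(\beta+\sqrt{\beta h}\right).\tag{23}$$
We make two choices of $\mathcal G$.

*A bound independent of $a$.* The factor $\rho(t'-T_i)$ is larger for older nodes. Hence $\sum_{T_i\le t}w_i\rho(t'-T_i)\ge2yM(t)/M(t')$, and
$$D\ge y\,\frac{2M(t)-M(t')}{M(t')}\ge y\,\frac{2S(y)-S(2y)}{\mathcal M(2y)}.$$
The last numerator has mean $\sum_jw_j(1-e^{-yw_j/L})^2$ and variance at most $CLh$. Use Eq. (4) to fix $\theta$ with $h(\theta y/L)\le h/2$. The nodes with $yw_j/L\le1/\theta$ then carry at least half of the sum defining $h$, so the mean is at least $cyh$.

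Let $\mathcal G$ be the event that the numerator exceeds half its mean and that $\mathcal M(2y)\le5\nu y$. Then we may take $g=h$, and Chebyshev's inequality gives $\beta\le C/h$. Thus $En_y\le C/h(y/L)$. Sum over doubling values of $y$, using Eq. (4) and the symmetry between $A$ and $B$. For $2\le Y\le L$ we find
$$E\,\#\{\text{links with }\max(Y_A,Y_B)>Y\}\le C/h(Y/L).\tag{24}$$
With $Y=L/m_N$, Eqs. (21) and (24) give $EH\le C\ell_N$ for every $a$. Letting $a\to\infty$ at fixed $N$ gives $\ell_\infty\le C\ell_N$.

*A sharper bound for $u\ge1$.* Fix a small constant $c_0$. Let $\mathcal G=\{R(4y)\le c_0y/s\}$, and let $\mathcal G_0$ be the event that $t'<\infty$ and $|M-\nu\Lambda|\le c_0y/s$ up to time $t'$. If $y\le\delta L/m$ with $\delta$ a small constant, Eqs. (4) and (15) give $\beta\le Cs^2h$.

On $\mathcal G_0$, Lemma 2 gives $V(t)\ge cy/s$ and $V(t')\le Cy/s$. If $t'-t\le\epsilon$, the nodes reached between these times would alone contribute at least $cy\ln(1/\epsilon)/s$ to $V(t')$. So $t'-t>\epsilon$ for a small constant $\epsilon$.

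For large $a$ we have $\alpha<\epsilon/2$, and the density of $\mu$ is nonincreasing beyond $\alpha$. It follows that $\psi(b)\le C\mu(b,b+\epsilon]$. Therefore $D\ge cV(t)\ge cy/s$ on $\mathcal G_0$, and Eq. (22) gives
$$E[q(t');\mathcal G_0]\le Cs/y.$$

On $\mathcal G$, Lemma 2 gives $V\ge cy/s$ and $J\le Cy/s$ as long as $2y\le\Lambda\le4y$. Since $J'=V$, this period lasts at most a constant time $C_1$. Let $n'_y$ be $1_{\mathcal G_0}$ times the number of path links with $2y<Y_A\le4y$ and arrival time at most $t'+C_1$. Links counted by $n_y$ but not by $n'_y$ contribute only to the $\mathcal G^c$ term of Eq. (23). Hence $E(n_y-n'_y)^+\le Cs^2h$.

To count pairs of links in $n'_y$, apply the Mecke formula to the whole segment from the first link to the second. If the added segment lies on the optimal path, it does not alter the growth before its first arrival time. Its remaining links cost at most $C_1$ in total. Summing over its interior nodes gives
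$$E(n'_y)^2\le2\,U[0,C_1]\cdot2y\,E[q(t');\mathcal G_0]\le Cs^2.$$

Now use Eq. (21) for links with both pressures below $\sqrt{sL}$, and Eq. (24) for links with a pressure above $\delta L/m$. By Eq. (7), at most $C\ln(1+u)$ doubling scales lie between these levels. By Eq. (4), the sum of $s^2h(y/L)$ over those scales is at most $Cs$. Therefore
$$H\le H'+H'',\qquad \sqrt{E(H')^2}\le Cs\ln(1+u),\qquad EH''\le Cs,\tag{25}$$
with $H',H''\ge0$.

### C. Strong disorder

This step is a rigorous form of the argument in Ref. [2] that compares the spacing of the marks with $1/a$.

Condition on the unmarked network, on $A$ and $B$, on which links form the MST of each component, and on the marks of all other links. For a tree link $f$, let $\bar r_f$ be the smallest mark of another link across the cut defined by $f$, or $1$ if there is none. The conditioning says exactly that $r_f<\bar r_f$ for every $f$. So the tree marks are independent and uniform on $[0,\bar r_f]$.

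Suppose the optimal path differs from the min-max path $\gamma_\infty$. Let $f$ be the link of largest mark that lies on $\gamma_\infty$ but not on the optimal path. The optimal path crosses the cut of $f$ by a non-tree link, whose mark is at least $\bar r_f$. Cancelling the common links and comparing costs gives
$$1\le\sum_{f\in\gamma_\infty}\ \sum_{f'\in\gamma_\infty:\,r_{f'}\le r_f}e^{-a(\bar r_f-r_{f'})}.\tag{26}$$
The right side has conditional mean at most $Z+Z^2$, where $Z=\sum_{f\in\gamma_\infty}1/(a\bar r_f)$. So the paths differ with probability at most $E\min(1,Z+Z^2)\le2EZ$.

Links with $\bar r_f\ge p_c/2$ contribute at most $C\ell_N/a$ to $EZ$. For the other links we use the Mecke formula. A link added between $i$ and $j$ enters the MST when its mark is below the min-max value between $i$ and $j$, and that value then equals $\bar r_f$. Their contribution is therefore at most
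$$\frac1a\sum_{i<j}\frac{w_iw_j}L\,P(i,j\text{ are joined by marks below }p_c/2).$$
Counting paths bounds the last probability by $(w_iw_j/\nu L)\sum_{k\ge1}2^{-k}$, so the expression is at most $C/a$. Thus $EZ\le Cu$, which proves the first claim of (ii).

### D. Bridges between two balls

We now separate the initial growth around the endpoints from the middle of the path. A related decomposition appears in Ref. [10]. At fixed disorder, Ma and Maillard [16] also condition on neighborhoods of the endpoints and count the paths between them.

Fix a level $1\le y=o(N)$. Grow a ball $\mathcal A$ from $A$ until its pressure reaches $y$, at time $t_A$. Delete $\mathcal A$, and grow a ball $\mathcal B$ from $B$ until its pressure reaches $y$, at time $t_B$. The thresholds give
$$E|\mathcal A|\le1+y,\qquad E\sum_{i\in\mathcal A\cup\mathcal B}\pi_i\le Ch(y/L).\tag{27}$$
Deleting $\mathcal A$ changes the mass function of the second growth by at most $Cyh(y/L)$ in mean. Hence Eq. (16) holds for $\bar R=R_A(y)+R_B(y)$. Both masses are at most $\bar M=\nu y+\bar R$.

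Let $\mathcal S$ be the event that $B\notin\mathcal A$ and both pressures reach $y$. If the first growth dies out, a connection requires $B\in\mathcal A$. If the second dies out, its final mass equals its final pressure, and so is at most $\bar R/(\nu-1)$. A connection then requires a link from it to $\mathcal A$. Thus
$$P(A\leftrightarrow B,\ \mathcal S^c)\le\frac{1+y}N+E\min\left\{1,\frac{C\bar M\bar R}L\right\}.\tag{28}$$

Condition on both growths, on the event $\mathcal S$. The links leaving a ball are Poisson, restricted to costs above the age of their endpoint in that ball. A link between the two balls is restricted only by its endpoint in $\mathcal A$. Links outside the balls are unrestricted.

A *bridge* is a path from $\mathcal A$ to $\mathcal B$ whose interior nodes lie outside both. Its *reduced cost* is its cost minus the ages of its two endpoints. If $Q$ is the smallest reduced cost, then $d(A,B)=t_A+t_B+Q$. The optimal path consists of the best bridge and one segment in each ball.

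For $t\ge1$, the mean number of single-link bridges of reduced cost at most $t$ is
$$\sum_{i\in\mathcal A,\,j\in\mathcal B}\frac{w_iw_j}{\nu L}\,\mu(b_i,b_i+b_j+t]\le\frac{C\bar M}L\left[\frac{\bar M\ln(1+t)}s+\bar R\right].\tag{29}$$
Here we used Lemma 2 and the inequality
$$\mu(b_i,b_i+b_j+t]\le e\,\psi(b_i)+\mu(1,b_j]+s^{-1}\ln(1+t).$$

For longer bridges, define a measure by $I_A[0,v]=\sum_{i\in\mathcal A}w_i\mu(b_i,b_i+v]$, and define $I_B$ likewise. Then $\int e^{-v}I_A(dv)=V_A$, the value of $V$ at time $t_A$. The reduced costs of bridges with $k\ge1$ interior nodes have intensity at most
$$\sigma_k=\frac1{\nu L}\,I_A*\mu^{*(k-1)}*I_B.\tag{30}$$
The exact intensity is obtained by drawing the $k$ nodes independently from $\pi$, and discarding choices that repeat a node or meet a ball. Put $\sigma=\sum_{k\ge1}\sigma_k$.

We can now finish the proof of (ii). Let $u$ be bounded, and allow constants to depend on its bound. Take $y=\delta L/m_N$ with $\delta$ small and fixed. Equation (16) with $w=m_N$ gives $P(\bar R>m_N)\le C\sqrt\delta+o(1)$.

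Define $x_0<1$ by $\mu[0,x_0]=1/2$. When $\bar R\le m_N$, both $\bar M\bar R/L$ and Eq. (29) at $t=1$ are at most $C\delta$. On $\mathcal S$ we also have
$$\sigma[0,x_0]\le CV_AV_B/L\le C/\ell_N.$$
So, outside an event of probability $C\sqrt\delta+o(1)$, a connection implies that $\mathcal S$ holds, that both masses are at least $y$, and that $Q>x_0$. Any new link of cost below $x_0$ between the balls would then lower $d(A,B)$.

Apply this conclusion to the network obtained by deleting each link with probability $\epsilon=\delta^{-3}/\ell_N$. It is the same ensemble with weights $(1-\epsilon)w_i$, so the estimates remain valid. The deleted links form an independent Poisson process. The mean number of them that join the balls at cost below $x_0$ is at least $c\epsilon y^2/L=c/\delta$. If there is such a link, the original optimal path has not survived the deletion. Hence
$$E[(1-\epsilon)^H;\,A\leftrightarrow B]\le C\sqrt\delta+e^{-c/\delta}+o(1).$$
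It follows that $P(H\le\delta^3\ell_N\mid A\leftrightarrow B)\le C\sqrt\delta+o(1)$. Together with $EH\le C\ell_N$, this proves (ii). Taking $a=N$ in (ii) also gives $\ell_\infty\ge c\ell_N$.

### E. Weak disorder

Let $a,u\to\infty$, so that $\Gamma\asymp\ln u$ by Eq. (7). Put $K=\Gamma^{1/4}$, and grow the two balls to the level $y=Ksm$.

Equation (16) with $w=Km$ gives $E\bar R=o(y/s)$. Equation (4) gives $sh(y/L)\le C(Ke^{-\Gamma})^\kappa$. By Eqs. (27) and (28), we may discard events of vanishing probability and condition on histories in $\mathcal S$ for which
$$\bar R=o(y/s),\qquad s\Gamma\sum_{i\in\mathcal A\cup\mathcal B}\pi_i=o(1).\tag{31}$$
All estimates below are uniform over these histories.

Lemma 2 gives $V_A,V_B\asymp Km$. Define $t_0$ by $sV_AV_Be^{t_0}=\nu L$, so that $t_0=\Gamma-2\ln K+O(1)$. By Eq. (29), a single-link bridge of reduced cost below $2\Gamma$ has probability at most $CK^2e^{-\Gamma}\ln\Gamma\to0$.

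On $[1,\infty)$ the density of $I_A$ is at most $\bar M/s$. The probability measures $e^{-v}I_A(dv)/V_A$ are therefore tight, and the same holds for $B$. With $k_z=\bar s\Gamma+zs\sqrt\Gamma$, Lemma 3 yields
$$\sum_{k\le k_z}\sigma_k[0,t_0+\theta]\to e^\theta\Phi(z)\tag{32}$$
for fixed real $\theta$ and $-\infty<z\le\infty$.

We must pass from mean numbers of bridges to the best bridge. Fix $t_1=t_0+\theta$, and allow constants to depend on $\theta$. Remove the single-link bridges and contract each ball to a point, using reduced costs. Let $Q'$ be the optimal cost in this network and $k'$ the number of interior nodes on its optimal path. Put $\Psi(t)=P(Q'\ge t)$. We claim that
$$\sum_k\int_0^{t_1}\big|P(Q'\in dt,\,k'=k)-\Psi(t)\,\sigma_k(dt)\big|\to0.\tag{33}$$
By the Mecke formula, the first measure is the intensity of an added bridge times the probability that it is optimal. There are two errors to bound.

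*Discarded choices of nodes.* By Eq. (32) we may assume $k\le2s\Gamma$. By Eq. (31), the chosen nodes meet a ball with probability $o(1)$.

To bound repetitions, note that $\pi_i\le\ell_N^{-1}\min(1,w_i/m_N)$. For $w_i\le m_N$ this follows from Eq. (6), and for $w_i>m_N$ it follows from $\pi_i\le h(1/m_N)$. Hence $\sum_i\pi_i^2\le\ell_N^{-2}$, and a repetition has probability at most $(2\Gamma/u)^2\to0$.

*Shortcuts.* An added bridge of cost $t\le t_1$ can be optimal only if $Q'\ge t$ before it is added. If $Q'\ge t$ and the bridge is not optimal, split a cheaper path at its visits to the bridge. Some piece uses only old links and joins two nodes of the bridge, not both endpoints, more cheaply than the bridge does. We call this piece a shortcut.

Let the interior node $i_l$ be at costs $v_l$ and $v'_l$ from $\mathcal A$ and $\mathcal B$ along the bridge. Put
$$z_l=\frac{w_{i_l}e^{-v_l}}{Km},\qquad z'_l=\frac{w_{i_l}e^{-v'_l}}{Km}.$$
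By Eq. (18), the mean number of shortcuts from $\mathcal A$ to $i_l$ is at most
$$\frac{w_{i_l}}{\nu L}(I_A*U)[0,t_1-v'_l]\le Cz'_l.$$
Similarly, the mean number from $i_l$ to $\mathcal B$ is at most $Cz_l$. For $l<n$, the mean number from $i_l$ to $i_n$ is at most
$$\frac{w_{i_l}w_{i_n}}{\nu L}\,U[0,t_1-v_l-v'_n]\le Cz_lz'_n.$$
Since a probability is at most one, the probability of a shortcut is at most
$$C\min\Big(1,\sum_lz_l\Big)+C\min\Big(1,\sum_lz'_l\Big).$$

The average of the first minimum over the nodes is at most
$$\sum_lh\!\left(\frac{e^{-v_l}}{Km}\right)\le\frac{C}{sK^\kappa}\sum_le^{-\kappa v_l}.$$
This step needs no third moment of the degrees. Integrating over the costs and summing over $k$ and $l$ gives
$$\frac{C}{sK^\kappa L}\int e^{-\kappa v}\,(I_B*U)[0,t_1-v]\,(I_A*U)(dv)\le\frac{CsV_AV_Be^{t_1}}{K^\kappa L}\le\frac C{K^\kappa},$$
where we used Eq. (18) twice. The second minimum is treated in the same way. This proves Eq. (33).

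Since $\Psi$ is nonincreasing, Eq. (33) gives $\Psi(t_1)\sigma[0,t_1]\le1+o(1)$. Hence $\Psi(t_1)\le e^{-\theta}+o(1)$. As $\theta$ is arbitrary, with high probability $A\leftrightarrow B$ and $Q=Q'>0$.

By monotonicity, Eq. (32) holds uniformly for $\theta$ bounded above. The function $\Psi1_{[0,t_1]}$ is a mixture of indicators of intervals $[0,t]$ with $t\le t_1$. Equations (32) and (33) therefore give
$$P(k'\le k_z,\ Q'\le t_1)=\Phi(z)P(Q'\le t_1)+o(1).$$
Letting $\theta\to\infty$, we obtain $P(k'\le k_z)\to\Phi(z)$.

It remains to count the links inside the balls. When $Q>0$, every $i\in\mathcal A$ satisfies $d(B,i)\ge d(A,B)-t_A>t_B$. Deleting $\mathcal A$ has then not affected the growth of $\mathcal B$. So every path link inside a ball has $\min(Y_A,Y_B)\le y\le L/m$. By Eqs. (21) and (24) at the level $L/m$, the mean number of such links is at most $CKs=o(s\sqrt\Gamma)$. This proves Eq. (10).

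Equation (10) implies $H/(s\Gamma)\to1$ in probability, given $A\leftrightarrow B$. By Eq. (25) this ratio is uniformly integrable, and Eq. (11) follows.

Finally, Section III B gives $\ell_{\rm opt}\le Cs\ln(1+u)$ for all $u$. If the matching lower bound failed, it would fail along a sequence with $a,N\to\infty$ on which $u$ is bounded or tends to infinity. The first case contradicts (ii), and the second contradicts (iii). This proves (i). ∎

## IV. DISCUSSION

Equation (5) has a simple interpretation. Costs are comparable only when their marks differ by $O(1/a)$, so the path uses about $s$ links per unit of rescaled cost. The growth around an endpoint becomes exponential once its reproductive value exceeds $m$. From then on, about $sm^2e^t/N$ bridges have reduced cost below $t$. Weak disorder requires a long period of such growth, which means $N\gg sm^2$. The tail of the degree distribution thus sets the crossover size through $m$, but it does not change the form of the Gaussian law.

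The logarithm at $\lambda=4$ has a concrete consequence. If $N\asymp a^3\ln a$, the criterion $N\gg a^3$ predicts weak disorder. In fact $u\asymp(\ln a)^{-1/3}\to0$, so the optimal path equals the min-max path with probability tending to one.

Multiple links play no role in the limit laws. Keeping one uniformly chosen link for each adjacent pair gives a simple network with independent uniform marks. The optimal path changes only if one of its links has a parallel link. Given the smallest mark of every pair, this has probability at most $\sum_{i\in\text{path}}w_i^2/L$. That sum tends to zero in probability, because the path has $o(N)$ nodes and the $w_i^2$ are uniformly integrable.

The theorem has three limitations. At fixed $u$ it determines $W$ up to constant factors, and does not show that $W$ converges. It concerns the Poissonian ensemble, whereas the SF simulations of Ref. [2] use the Molloy-Reed construction. It also does not cover $\lambda\le3$.

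To summarize, for every $\lambda>3$ we have located the crossover, established $W\asymp\ln(1+u)/u$ across it, and found the exact amplitude and Gaussian fluctuations on its weak disorder side. The predicted crossover size is confirmed for $\lambda\ne4$ and acquires a factor $(\ln a)^2$ at $\lambda=4$.

## References

[1] L. A. Braunstein, S. V. Buldyrev, R. Cohen, S. Havlin, and H. E. Stanley, Phys. Rev. Lett. **91**, 168701 (2003).

[2] S. Sreenivasan, T. Kalisky, L. A. Braunstein, S. V. Buldyrev, S. Havlin, and H. E. Stanley, arXiv:cond-mat/0405196.

[3] T. Kalisky et al., arXiv:cond-mat/0508039.

[4] Y. Chen, E. López, S. Havlin, and H. E. Stanley, Phys. Rev. Lett. **96**, 068702 (2006).

[5] D. Villarrubia-Moreno and P. Córdoba-Torres, arXiv:2406.15046.

[6] S. Bhamidi, R. van der Hofstad, and G. Hooghiemstra, Ann. Probab. **45**, 2568 (2017).

[7] L. Addario-Berry, N. Broutin, and B. Reed, Random Struct. Algorithms **35**, 323 (2009).

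[8] O. Safsafi, arXiv:2012.01664.

[9] S. Bhamidi and S. Sen, arXiv:2009.10696.

[10] M. Eckhoff, J. Goodman, R. van der Hofstad, and F. R. Nardi, arXiv:1512.06145.

[11] I. Norros and H. Reittu, Adv. Appl. Probab. **38**, 59 (2006).

[12] B. Bollobás, S. Janson, and O. Riordan, Random Struct. Algorithms **31**, 3 (2007).

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[14] T. Sellke, J. Appl. Probab. **20**, 390 (1983).

[15] O. Nerman, Z. Wahrsch. Verw. Gebiete **57**, 365 (1981).

[16] H. Ma and P. Maillard, arXiv:2511.22454; see also F. Daly, M. Schulte, and S. Shneer, arXiv:2308.12149.
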